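\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Intersections of congruent disks]
{On the perimeter of an intersection of congruent disks under contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

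\begin{abstract}
Alexander conjectured in 1985 that the perimeter of an intersection of finitely many congruent disks cannot decrease when the centers are contracted. We prove that at least nine tenths of the perimeter is always retained, for any number of disks, any radius and any contraction. We also show that the loss is at most a quarter of the isoperimetric defect of the original intersection, and at most $L^3/8r^2$, where $L$ is the original perimeter and $r$ the radius. In particular the conjecture holds asymptotically, uniformly in the number of disks, as $r$ decreases to the circumradius of the centers. The conjecture itself, with constant $1$ in place of $9/10$, is not proved here.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A configuration $Q=(q_1,\dots,q_N)$ of points in the plane is a \emph{contraction} of the configuration $P=(p_1,\dots,p_N)$ if
\begin{align*}
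|q_i-q_j|\le |p_i-p_j| \qquad\hbox{for all $i,j$}.
\end{align*}
No continuous motion from $P$ to $Q$ is required. Write $P^r$ for the intersection of the closed disks of radius $r$ centered at the points of $P$. One expects $Q^r$ to be larger than $P^r$. By Kirszbraun's theorem \cite{K}, $Q^r$ is nonempty whenever $P^r$ is. By Bezdek and Connelly's solution \cite{BC} of the planar Kneser--Poulsen problem, its area is at least that of $P^r$. This paper concerns the perimeter.

Sudakov \cite{S} and Alexander \cite{A} showed that a contraction cannot increase the perimeter of the convex hull. This is the limiting case $r\to\infty$ of the following question, to which Alexander conjectured a positive answer.

\begin{question}\label{Q:main}
If $Q$ is a contraction of $P$, must $\per Q^r\ge \per P^r$ for every $r>0$?
\end{question}

Since $\per P^r$ is the derivative of $\area P^r$ with respect to $r$, a positive answer would refine the area inequality for congruent disks. Bezdek, Connelly, and Csik\'os \cite{BCC} gave one in several special cases, including $N\le 4$. Bezdek \cite{B} recently gave one for uniform contractions, in which every distance in $Q$ is at most every distance in $P$. We refer to the survey \cite{BLN} for related problems.

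Our aim is to compare the two perimeters with no restriction on $N$, on $r$, or on the contraction. We show that
\begin{align*}
\per Q^r\ \ge\ \tfrac{9}{10}\,\per P^r .
\end{align*}
We also show that the factor can be taken close to $1$ if $P^r$ is either nearly round or small compared with $r$. These results fall short of answering Question~\ref{Q:main}. To our knowledge, however, no inequality of this kind for arbitrary contractions, with any absolute constant, has been published.

The argument starts from the set $K$ of the centers of \emph{all} disks of radius $r$ containing $P^r$, and extends the contraction to $K$. Enlarging the system of disks in this manner is an idea of Gorbovickis \cite{G}, adapted to intersections by Csik\'os and Horv\'ath \cite{CH}. The disks centered on $\partial K$ cause no loss of perimeter, by a quadrilateral inequality from \cite{BCC}\cite{BLNP}. The difficulty lies with the interior points of $K$, whose disks are redundant before the contraction but need not be so after it. We control them in two ways. The first is a Minkowski average of two intersections whose errors in radius cancel. The second replaces $\partial K$ by a curve inside $K$. This curve accounts for all the points in a collar, and if a deeper point matters then the new intersection is large for a different reason.

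Section~\ref{S:def} fixes the notation, and Section~\ref{S:main} states the results. Section~\ref{S:previous} records the earlier theorems that we use. Section~\ref{S:proof} deduces the results from a theorem on boundary centers and a lemma on inscribed disk polygons, which are proved in Section~\ref{S:boundary}. Section~\ref{S:examples} contains examples.

\section{Definitions}\label{S:def}

Let $B(p,s)$ be the closed disk with center $p$ and radius $s$, and let $\B=B(0,1)$. Put $u(\alpha)=(\cos\alpha,\sin\alpha)$. A nonempty compact convex set $C\subset\R^2$ with support function $h_C$ has perimeter
\begin{align}\label{cauchy}
\per C=\int_0^{2\pi}h_C(u(\alpha))\,d\alpha ,
\end{align}
and we set $\per\emptyset=0$. By \eqref{cauchy}, the perimeter is monotone under inclusion, linear under Minkowski combinations, and continuous in the Hausdorff metric. In particular it passes to the limit along decreasing sequences of nonempty compact convex sets.

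\begin{definition}{\bf ($s$-bodies and $s$-polygons)}
For a nonempty compact set $S\subset\R^2$ and $s>0$, let
\begin{align*}
S^s=\bigcap_{p\in S}B(p,s).
\end{align*}
A nonempty set of this form is an \emph{$s$-body}. It is an \emph{$s$-polygon} if $S$ can be chosen finite.
\end{definition}

\begin{definition}{\bf (Arc distance)}
If $|x-y|\le 2$, we write
\begin{align*}
\rho(x,y)=2\arcsin\frac{|x-y|}{2}
\end{align*}
for the length of a shorter unit circular arc joining $x$ to $y$. The two such arcs bound the \emph{spindle} of $x$ and $y$.
\end{definition}

We use the following standard facts; see \cite{BCC}\cite{BLNP}, and \cite[Proposition 2.5]{BN} for \eqref{duality}.

\smallskip
\noindent{\bf (F1)} An $s$-body $X$ is either a point or a strictly convex set with nonempty interior. The set $X^s$ is again an $s$-body, $(X^s)^s=X$, and
\begin{align}\label{duality}
h_X(u)+h_{X^s}(-u)=s\quad\hbox{for $|u|=1$},\qquad\hbox{so that}\qquad \per X+\per X^s=2\pi s .
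\end{align}

\noindent{\bf (F2)} Suppose an $s$-polygon is neither a point nor a disk of radius $s$, and discard redundant disks one at a time. Then each remaining circle contributes exactly one side. Each vertex lies on exactly two of these circles, and they cross there transversally.

\smallskip
\noindent{\bf (F3)} A $1$-body contains the spindle of any two of its points. If a finite set $S$ with at least two points lies in a disk of radius less than $1$, then $(S^1)^1$ is a $1$-polygon contained in that disk. Its vertices belong to $S$, and its sides are shorter unit arcs.

\begin{definition}{\bf (Transform of an $s$-body)}
For a $1$-Lipschitz map $f:\R^2\to\R^2$ and an $s$-body $X$, set
\begin{align*}
\T_s(f,X)=\big(f(X^s)\big)^s=\bigcap_{p\,:\,X\subset B(p,s)}B(f(p),s).
\end{align*}
\end{definition}

This set contains $f(X)$, so it is nonempty. It equals $X$ when $f$ is the identity. The construction commutes with dilations: if $t>0$ and $g(x)=f(tx)/t$, then $g$ is $1$-Lipschitz and
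\begin{align}\label{scaling}
\T_{ts}(f,tX)=t\,\T_s(g,X).
\end{align}

\section{Main Results}\label{S:main}

Throughout this section $P$ is a finite configuration in $\R^2$, $Q$ is a contraction of $P$ in $\R^2$, and $r>0$. We write $L=\per P^r$ and $A=\area P^r$.

\begin{theorem}\label{T:main}{\bf (Nine tenths of the perimeter)}
We have
\begin{align*}
\per Q^r\ \ge\ \frac{9}{10}\,L .
\end{align*}
\end{theorem}

The next two estimates are sharper for round and for small intersections, respectively.

\begin{theorem}\label{T:defect}{\bf (A quarter of the isoperimetric defect)}
We have
\begin{align*}
\per Q^r\ \ge\ L-\frac14\Big(L-\sqrt{4\pi A}\Big).
\end{align*}
\end{theorem}

For comparison, the area inequality of \cite{BC} and the isoperimetric inequality give $\per Q^r\ge\sqrt{4\pi A}$. That bound allows the loss of the whole defect, which for a thin intersection is nearly all of $L$.

\begin{theorem}\label{T:small}{\bf (Small intersections)}
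We have
\begin{align*}
\per Q^r\ \ge\ L-\frac{L^3}{8r^2}.
\end{align*}
\end{theorem}

\begin{corollary}\label{C:circumradius}{\bf (Radii near the circumradius)}
If $P$ has circumradius $R\le r$, then
\begin{align*}
\per Q^r\ \ge\ \Big(1-\frac{\pi^2}{2}\Big(1-\frac{R^2}{r^2}\Big)\Big)\,L .
\end{align*}
\end{corollary}

\begin{proof}
The circumcenter $c$ is a convex combination $\sum_i t_ip_i$ of points with $|p_i-c|=R$. For $x\in P^r$ we get $|x-c|^2+R^2=\sum_i t_i|x-p_i|^2\le r^2$. Hence $L^2\le4\pi^2(r^2-R^2)$, and Theorem~\ref{T:small} applies.
\end{proof}

\section{Previous results: Kirszbraun, Bezdek, Connelly, Borisenko, and Drach}\label{S:previous}

Besides elementary convex geometry and the Brunn--Minkowski inequality, the proofs rely on three theorems.

\begin{theorem}\label{T:kirszbraun}{\bf (Kirszbraun} \cite{K}{\bf )}
Every $1$-Lipschitz map from a subset of $\R^2$ to $\R^2$ extends to a $1$-Lipschitz map of $\R^2$ to itself.
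\end{theorem}

Although our results concern congruent disks, we need the next theorem for unequal radii.

\begin{theorem}\label{T:BC}{\bf (Bezdek and Connelly} \cite{BC}{\bf )}
If $Q$ is a contraction of $P$ in $\R^2$, then for all $r_1,\dots,r_N>0$,
\begin{align*}
\area\bigcap_{i=1}^N B(q_i,r_i)\ \ge\ \area\bigcap_{i=1}^N B(p_i,r_i).
\end{align*}
\end{theorem}

The third theorem says that among convex curves of given length and curvature at least $1$, the boundary of an intersection of two unit disks encloses the least area.

\begin{theorem}\label{T:BD}{\bf (Borisenko and Drach} \cite{BD}{\bf )}
A $1$-body of perimeter $L$ has area at least $\frac L2-\sin\frac L2$.
\end{theorem}

\section{Proof of Theorems~\ref{T:main}, \ref{T:defect}, and \ref{T:small}}\label{S:proof}

All three theorems are trivial if $X=P^r$ is empty or a point, so we assume that $X$ has interior points. By Theorem~\ref{T:kirszbraun} there is a $1$-Lipschitz map $f$ of the plane with $f(p_i)=q_i$. Since $P\subset X^r$,
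\begin{align}\label{reduction}
\T_r(f,X)\subset Q^r .
\end{align}
It therefore suffices to prove each inequality with $\T_r(f,X)$ in place of $Q^r$. By \eqref{scaling} we may take $r=1$. From now on $f$ always denotes a $1$-Lipschitz map of the plane.

The following two statements are proved in Section~\ref{S:boundary}.

\begin{theorem}\label{T:boundary}{\bf (Boundary centers cause no loss)}
If $X$ is an $s$-body and $K=X^s$, then
\begin{align*}
\per\big(f(\partial K)\big)^s\ \ge\ \per X .
\end{align*}
\end{theorem}

\begin{lemma}\label{L:shrink}{\bf (Inscribed polygons of smaller radius)}
Let $0<s\le s_0$, and let $X$ be an $s_0$-polygon with $0<\per X\le2\pi\sqrt{s_0s}$. Then $X$ contains an $s$-polygon of perimeter at least $\sqrt{s/s_0}\,\per X$.
\end{lemma}

\subsection{A Minkowski average}

For a compact convex set $X$, let
\begin{align*}
F_X(p)=\max_{x\in X}|p-x|
\end{align*}
be the radius of the smallest disk centered at $p$ which contains $X$. The function $F_X$ is $1$-Lipschitz, and $X^1=\{F_X\le1\}$.

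\begin{proposition}\label{P:unequal}{\bf (From area to perimeter)}
Let $X$ be a compact convex set with perimeter $L$ and area $A>0$, and let $K$ be a nonempty compact set. Then
\begin{align*}
\per\bigcap_{p\in K}B\big(f(p),F_X(p)\big)\ \ge\ \frac12\Big(L+\sqrt{4\pi A}\Big).
\end{align*}
\end{proposition}

\begin{proof}
By exhausting a countable dense subset of $K$, we may assume that $K$ is finite. For $t\ge0$ put
\begin{align*}
Y(t)=\bigcap_{p\in K}B\big(f(p),F_X(p)+t\big).
\end{align*}
Each disk $B(p,F_X(p)+t)$ contains $X+t\B$. Theorem~\ref{T:BC} and Steiner's formula therefore give
\begin{align}\label{lower}
\area Y(t)\ \ge\ A+Lt+\pi t^2 .
\end{align}

The sets $Y(t)$ are the sublevel sets of the convex function
\begin{align*}
G(y)=\max_{p\in K}\big(|y-f(p)|-F_X(p)\big).
\end{align*}
Hence $\sqrt{\area Y(t)}$ is concave in $t$, by the Brunn--Minkowski inequality. Since $|\nabla G|=1$ almost everywhere, the coarea formula shows that the right derivative of $\area Y(t)$ at $t=0$ is $\ell:=\per Y(0)$. Set $a=\sqrt{\area Y(0)}>0$ and $b=\ell/(2a)$. By concavity, $\area Y(t)\le(a+bt)^2$. Comparing with \eqref{lower}, we find
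\begin{align*}
(a^2-A)-(L-\ell)\,t+(b^2-\pi)\,t^2\ \ge\ 0\qquad\hbox{for all $t\ge0$}.
\end{align*}
It follows that $a^2\ge A$, $b^2\ge\pi$, and
\begin{align*}
L-\ell\ \le\ 2\sqrt{(a^2-A)(b^2-\pi)}\ \le\ 2\big(ab-\sqrt{\pi A}\big)\ =\ \ell-\sqrt{4\pi A}.
\end{align*}
The second inequality holds because
\begin{align*}
\big(ab-\sqrt{\pi A}\big)^2-(a^2-A)(b^2-\pi)=\big(a\sqrt\pi-b\sqrt A\big)^2 .
\end{align*}
Thus $2\ell\ge L+\sqrt{4\pi A}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:defect}]
Let $X$ be a $1$-body with perimeter $L$ and area $A>0$, and let $K=X^1$. Consider
\begin{align*}
Y_-=\bigcap_{p\in K}B\big(f(p),F_X(p)\big),\qquad Y_+=\big(f(\partial K)\big)^1 .
\end{align*}
Fix $p\in K$ and put $e=1-F_X(p)\ge0$. By definition $Y_-\subset B(f(p),1-e)$.

Choose $x\in X$ farthest from $p$, and let $\hat p$ be the point obtained by moving $p$ a distance $e$ directly away from $x$. Then $F_X(\hat p)\le F_X(p)+e=1$, so $\hat p\in K$. Moreover $|\hat p-x|=1$ and $K\subset B(x,1)$, so $\hat p\in\partial K$. Consequently
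\begin{align*}
Y_+\subset B(f(\hat p),1)\subset B(f(p),1+e).
\end{align*}
Averaging the two inclusions gives $\frac12(Y_-+Y_+)\subset B(f(p),1)$. As $p\in K$ was arbitrary,
\begin{align*}
\tfrac12(Y_-+Y_+)\subset\T_1(f,X).
\end{align*}
We apply Proposition~\ref{P:unequal} to $Y_-$ and Theorem~\ref{T:boundary} to $Y_+$, and obtain
\begin{align}\label{defect}
\per\T_1(f,X)\ \ge\ \frac34L+\frac14\sqrt{4\pi A}.
\end{align}
In view of \eqref{reduction}, this proves the theorem.
\end{proof}

\subsection{The collar and the core}

For thin intersections \eqref{defect} gives little more than the factor $3/4$. To do better we need to know how much perimeter is gained by adding a point to a convex set.

\begin{lemma}\label{L:point}{\bf (Adding a point)}
Let $W$ be a nonempty compact convex set, and let $\dist(y,W)=d>0$. If a compact convex set $Y$ contains $W$ and $y$, then
\begin{align*}
\per Y\,(\per Y-\per W)\ \ge\ 4d^2 .
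\end{align*}
\end{lemma}

\begin{proof}
Write $w=\per W$. Choose coordinates so that $y=(0,d)$ and the point of $W$ nearest to $y$ is the origin. Then $W\subset[-w_-,w_+]\times(-\infty,0]$, where $w_\pm\ge0$ and $\sigma:=w_++w_-\le w/2$. In the direction $(\pm\sin\alpha,\cos\alpha)$, with $0\le\alpha\le\pi/2$, we have
\begin{align*}
h_Y-h_W\ \ge\ \max\{d\cos\alpha-w_\pm\sin\alpha,\,0\}.
\end{align*}
The integral of the right side over $[0,\pi/2]$ is $\sqrt{d^2+w_\pm^2}-w_\pm$. In all other directions $h_Y\ge h_W$. By \eqref{cauchy} and the triangle inequality,
\begin{align*}
\per Y-w\ \ge\ \sqrt{4d^2+\sigma^2}-\sigma\ \ge\ \sqrt{4d^2+w^2/4}-w/2 .
\end{align*}
Thus $(\per Y-w/2)^2\ge4d^2+w^2/4$, which is the assertion.
\end{proof}

\begin{proposition}\label{P:alternative}{\bf (An alternative)}
Let $0<\mu<1/2$. Let $X_2\subset X_1\subset X$, where $X$ is a $1$-body, $X_1$ is a $(1-\mu)$-body, and $X_2$ is a $(1-2\mu)$-body. Put
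\begin{align*}
\ell=\per\T_1(f,X),\qquad w=\per\T_{1-2\mu}(f,X_2).
\end{align*}
Then
\begin{align}\label{alternative}
\ell\ge\per X_1\qquad\hbox{or}\qquad \ell\,(\ell-w)\ge16\mu^2 .
\end{align}
\end{proposition}

\begin{proof}
Let $K=X^1$, $K_1=X_1^{1-\mu}$, and $K_2=X_2^{1-2\mu}$. By \eqref{duality}, the inclusions $X_2\subset X_1\subset X$ imply
\begin{align}\label{nested}
K\subset K_1+\mu\B,\qquad K_1\subset K_2+\mu\B .
\end{align}
Set
\begin{align*}
Y=\T_1(f,X),\qquad Z=\big(f(\partial K_1)\big)^{1-\mu},\qquad W=\T_{1-2\mu}(f,X_2).
\end{align*}
By \eqref{nested}, each point of $f(\partial K_1)$ is within $\mu$ of a point of $f(K_2)$. Hence $W\subset Z$. We claim that
\begin{align}\label{cover}
Z\cap(W+2\mu\B)\subset Y .
\end{align}

Let $p\in K$. If $\dist(p,\partial K_1)\le\mu$, then $Z\subset B(f(p),1)$. If $\dist(p,\partial K_1)>\mu$, the first inclusion in \eqref{nested} forces $B(p,\mu)\subset K_1$. Then $|p-x|+\mu\le1-\mu$ for all $x\in X_1$, and in particular for all $x\in X_2$. So $p\in K_2$, whence $W\subset B(f(p),1-2\mu)$ and $W+2\mu\B\subset B(f(p),1)$. In both cases the left side of \eqref{cover} lies in $B(f(p),1)$, which proves the claim.

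If $Z\subset W+2\mu\B$, then $Z\subset Y$, and Theorem~\ref{T:boundary} gives $\ell\ge\per Z\ge\per X_1$. Otherwise the convex set $Z$, which contains $W$, contains a point $y$ at distance exactly $2\mu$ from $W$. By \eqref{cover}, $Y$ contains $W$ and $y$. Lemma~\ref{L:point} then gives the second inequality in \eqref{alternative}.
\end{proof}

The quantity $w$ comes from another instance of the same problem. We exploit this by applying the proposition to a nearly extremal instance.

\begin{proof}[Proof of Theorem~\ref{T:small}]
Fix a $1$-body $X$ of perimeter $L>0$, with $0\in X$. Let
\begin{align*}
m=\inf_f\ \per\T_1(f,X).
\end{align*}
The identity map shows that $m\le L$. We must prove $m\ge(1-L^2/8)L$. For $L\ge2$ this follows from \eqref{defect}, so let $L<2$, and choose $\mu$ with $L^2/8<\mu<1/2$.

Apply Proposition~\ref{P:alternative} with $X_1=(1-\mu)X$ and $X_2=(1-2\mu)X$ to the maps $f_k$ of a minimizing sequence. Denote the resulting perimeters by $\ell_k$ and $w_k$. Then $\ell_k\to m$, while $w_k\ge(1-2\mu)m$ by \eqref{scaling}. Therefore
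\begin{align*}
\limsup_{k\to\infty}\ \ell_k(\ell_k-w_k)\ \le\ 2\mu m^2\ \le\ 2\mu L^2\ <\ 16\mu^2 .
\end{align*}
For large $k$ the first inequality in \eqref{alternative} must hold, and so $m\ge(1-\mu)L$. Now let $\mu$ decrease to $L^2/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let
\begin{align*}
\lambda=\inf\frac{\per\T_s(f,X)}{\per X},
\end{align*}
where the infimum is over all $s>0$, all $s$-polygons $X$ with interior points, and all $f$. By \eqref{defect} and \eqref{scaling}, $\lambda\ge3/4$. Suppose that $\lambda<9/10$. Then there are a $1$-polygon $X$, with perimeter $L$ and area $A>0$, and a map $f$ such that $\ell=\per\T_1(f,X)$ satisfies
\begin{align}\label{near}
\ell<\tfrac9{10}L\qquad\hbox{and}\qquad \ell\le\tfrac{16}{15}\lambda L .
\end{align}

We first show that $L<3/2$. Put $x=L/2\le\pi$. By Theorem~\ref{T:BD} and the inequality $\sin x\le x-x^3/6+x^5/120$,
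\begin{align*}
\frac{4\pi A}{L^2}\ \ge\ \frac{\pi(x-\sin x)}{x^2}\ \ge\ \frac{\pi x}{6}\Big(1-\frac{x^2}{20}\Big).
\end{align*}
The last expression is concave in $x$, and it exceeds $0.38$ both at $x=3/4$ and at $x=\pi$. So $L\ge3/2$ would imply $\sqrt{4\pi A}\ge\frac35L$. Then \eqref{defect} would give $\ell\ge\frac9{10}L$, contrary to \eqref{near}. Hence
\begin{align}\label{size}
L<\tfrac32,\qquad \ell<\tfrac{27}{20}.
\end{align}

Take $\mu=9/50$, so that $1-\mu=41/50$ and $1-2\mu=16/25$. We apply Lemma~\ref{L:shrink} twice. Its hypothesis holds both times, since all perimeters involved are less than $\frac32<2\pi\cdot\frac{16}{25}$. We obtain a $(1-\mu)$-polygon $X_1\subset X$ and a $(1-2\mu)$-polygon $X_2\subset X_1$ with
\begin{align*}
\per X_1\ge\sqrt{1-\mu}\;L>\tfrac9{10}L,\qquad \per X_2\ge\sqrt{1-2\mu}\;L=\tfrac45L .
\end{align*}
By \eqref{near}, the first inequality in \eqref{alternative} fails. By the definition of $\lambda$ and \eqref{near},
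\begin{align*}
w=\per\T_{1-2\mu}(f,X_2)\ \ge\ \tfrac45\lambda L\ \ge\ \tfrac34\ell .
\end{align*}
Using \eqref{size}, we conclude that
\begin{align*}
\ell(\ell-w)\ \le\ \frac{\ell^2}4\ <\ \frac{729}{1600}\ <\ \frac12\ <\ \frac{324}{625}\ =\ 16\mu^2 .
\end{align*}
So the second inequality in \eqref{alternative} fails as well. This contradiction shows that $\lambda\ge9/10$.
\end{proof}

\section{Proof of Theorem~\ref{T:boundary} and Lemma~\ref{L:shrink}}\label{S:boundary}

In Subsection~\ref{SS:cycle} we show that the boundary of a $1$-polygon is a shortest cycle through its vertices for the arc distance. In Subsection~\ref{SS:boundary} we compare this cycle with the one inherited from $\partial K$. Subsection~\ref{SS:shrink} is independent of these two and proves Lemma~\ref{L:shrink}.

\subsection{Shortest cycles for the arc distance}\label{SS:cycle}

The arc distance does not satisfy the triangle inequality in general. It does satisfy the following inequality, which goes back to \cite{BCC}\cite{BLNP}. We include a proof.

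\begin{lemma}\label{L:quadrilateral}{\bf (Quadrilateral inequality)}
Let $H$ be a $1$-polygon of diameter less than $2$. If the distinct points $a,b,c,d$ lie on $\partial H$ in this cyclic order, then
\begin{align*}
\rho(a,c)+\rho(b,d)\ \ge\ \max\big\{\rho(a,d)+\rho(b,c),\ \rho(a,b)+\rho(c,d)\big\}.
\end{align*}
\end{lemma}

\begin{proof}
Parametrize $\partial H$ by arclength, by a piecewise smooth curve $\gamma$ which passes through $a,b,c,d$ at the times $t_a<t_b<t_c<t_d$. Then
\begin{align*}
\rho(a,c)+\rho(b,d)-\rho(a,d)-\rho(b,c)
=\int_{t_a}^{t_b}\!\int_{t_c}^{t_d}\frac{\partial^2}{\partial s\,\partial t}\rho\big(\gamma(s),\gamma(t)\big)\,dt\,ds .
\end{align*}
We show that the integrand is nonnegative when $x=\gamma(s)$ and $y=\gamma(t)$ are not vertices.

Write $|x-y|=2\sin\phi$ with $0<\phi<\pi/2$. Use orthonormal coordinates whose first axis is parallel to $y-x$, and let $\gamma'(s)=(\xi_1,\xi_2)$ and $\gamma'(t)=(\eta_1,\eta_2)$. At $z=2\sin\phi$, the function $2\arcsin(z/2)$ has first derivative $1/\cos\phi$ and second derivative $\sin\phi/(2\cos^3\phi)$. Hence
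\begin{align}\label{mixed}
\frac{\partial^2}{\partial s\,\partial t}\rho\big(\gamma(s),\gamma(t)\big)
=-\frac{\sin\phi}{2\cos^3\phi}\,\xi_1\eta_1-\frac{1}{2\sin\phi\cos\phi}\,\xi_2\eta_2 .
\end{align}
By (F3), $H$ contains the spindle of $x$ and $y$, whose arcs meet the chord at the angle $\phi$. The tangent lines of $H$ at $x$ and $y$ support this spindle. Therefore $|\xi_2|,|\eta_2|\ge\sin\phi$ and $|\xi_1|,|\eta_1|\le\cos\phi$. Also $\xi_2\eta_2<0$, because $\gamma$ crosses the line through $x$ and $y$ in opposite directions at these two points. So \eqref{mixed} is at least $-\frac12\tan\phi+\frac12\tan\phi=0$.

This proves one of the two inequalities. The other follows by relabeling the points cyclically.
\end{proof}

The next step is the usual uncrossing argument for the traveling salesman problem; compare Kalmanson \cite{Ka}.

\begin{lemma}\label{L:cycle}{\bf (The boundary is a shortest cycle)}
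Let $H$ be a $1$-polygon of diameter less than $2$ with $n\ge2$ vertices. If $z_1,\dots,z_n$ are its vertices listed in any order, and $z_{n+1}=z_1$, then
\begin{align*}
\per H\ \le\ \sum_{i=1}^n\rho(z_i,z_{i+1}).
\end{align*}
\end{lemma}

\begin{proof}
For the boundary order there is equality, and for $n\le3$ there is no other cycle. Let $n\ge4$. Among the cycles which minimize the right side, choose one of least Euclidean length.

Suppose two of its segments $[z_i,z_{i+1}]$ and $[z_j,z_{j+1}]$ cross. They are the diagonals of a nondegenerate convex quadrilateral. Replacing them by the opposite sides $[z_i,z_j]$ and $[z_{i+1},z_{j+1}]$ produces another cycle through all the vertices. By Lemma~\ref{L:quadrilateral} its $\rho$-length is no greater, and its Euclidean length is strictly smaller. This is impossible. So the chosen cycle has no crossings. Since the vertices are in strictly convex position, it follows the boundary order.
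\end{proof}

\subsection{Centers on the boundary}\label{SS:boundary}

\begin{proof}[Proof of Theorem~\ref{T:boundary}]
After a dilation, $s=1$. Let $S\subset\partial K$ be finite and nonempty, let $0<\tau<1$, and put $g=\tau f$. It suffices to prove
\begin{align}\label{finite}
\per g(S)^1\ \ge\ \per X .
\end{align}
Indeed, every Hausdorff limit of the sets $g(S)^1$ as $\tau\to1$ is contained in $f(S)^1$. So \eqref{finite} passes to $f(S)^1$, and we may then let $S$ increase to a dense subset of $\partial K$.

If $g(S)$ is a single point, the left side of \eqref{finite} is $2\pi$ and there is nothing to prove. Otherwise, note that $g(S)\subset B(g(x),\tau)$ for any $x\in X$. By (F3), $H=(g(S)^1)^1$ is a $1$-polygon of diameter less than $2$ whose vertices lie in $g(S)$. Choose one preimage in $S$ for each vertex. Label these preimages $p_1,\dots,p_n$ in their cyclic order along $\partial K$, with $p_{n+1}=p_1$.

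The arc of $\partial K$ from $p_i$ to $p_{i+1}$ and its chord bound a convex region. By (F3), this region contains one half of the spindle of $p_i$ and $p_{i+1}$. By monotonicity of the perimeter, the arc has length at least $\rho(p_i,p_{i+1})$. Since $\rho$ increases with the distance, Lemma~\ref{L:cycle} gives
\begin{align*}
\per H\ \le\ \sum_{i=1}^n\rho\big(g(p_i),g(p_{i+1})\big)\ \le\ \sum_{i=1}^n\rho(p_i,p_{i+1})\ \le\ \per K .
\end{align*}
By \eqref{duality}, $\per g(S)^1=2\pi-\per H\ge2\pi-\per K=\per X$.
\end{proof}

\subsection{Decreasing the radius}\label{SS:shrink}

Lemma~\ref{L:shrink} is the integrated form of the following statement, which we prove last.

\begin{lemma}\label{L:variation}{\bf (First variation)}
Let $X$ be a $t$-polygon which is neither a point nor a disk of radius $t$. For all sufficiently small $\varepsilon>0$, $X$ contains a $(1-\varepsilon)t$-polygon, defined by no more disks than $X$, whose perimeter is at least $\sqrt{1-\varepsilon}\,\per X$.
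\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:shrink}]
Suppose $X$ is an intersection of $n$ disks of radius $s_0$. Let $I$ be the set of $t\in[s,s_0]$ for which $X$ contains an intersection of $n$ disks of radius $t$, not necessarily distinct, with perimeter at least $\sqrt{t/s_0}\,\per X$. Then $s_0\in I$.

The set $I$ is closed. To see this, let $t_k\in I$ tend to $t$. Pass to a subsequence along which the centers of the corresponding polygons $X_k$ converge, and the $X_k$ converge in the Hausdorff metric to a set $C\subset X$. The set $C$ has perimeter at least $\sqrt{t/s_0}\,\per X>0$, and it lies in the intersection $C'$ of the $n$ limit disks. By (F1), $C'$ has interior points. Each of them belongs to $X_k$ for large $k$. Hence $C=C'$, and $t\in I$.

Let $t=\min I$, and let $X'\subset X$ be a corresponding $t$-polygon. Suppose $t>s$. If $X'$ is a disk of radius $t$, it contains a disk of radius $s$, whose perimeter is $2\pi s\ge\sqrt{s/s_0}\,\per X$; so $s\in I$. If it is not, Lemma~\ref{L:variation} shows that $(1-\varepsilon)t\in I$ for small $\varepsilon>0$. Both conclusions contradict the minimality of $t$. Therefore $t=s$.
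\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:variation}]
We may take $t=1$. Discard redundant disks, and number the sides cyclically as in (F2). Let side $i$ lie on the circle with center $c_i$, and let its outer normals be $u(\alpha)$ for $|\alpha-\alpha_i|\le\theta_i/2$. Thus $\per X=\sum_i\theta_i$.

Let $2\phi_i\in(0,\pi)$ be the angle of the normal cone at the vertex between sides $i$ and $i+1$. The intersection of the two corresponding disks is bounded by two arcs of length $\pi-2\phi_i$, which contain these two sides. Hence $\theta_i,\theta_{i+1}\le\pi-2\phi_i$, and so
\begin{align}\label{angles}
\tan\phi_{i-1}+\tan\phi_i\ \le\ 2\cot\frac{\theta_i}2 .
\end{align}

Replace each disk by the smaller disk which touches it internally at the midpoint of its side:
\begin{align*}
X_\varepsilon=\bigcap_iB\big(c_i+\varepsilon u(\alpha_i),\,1-\varepsilon\big)\ \subset\ X .
\end{align*}
By (F2), for small $\varepsilon$ the polygon $X_\varepsilon$ has the same cyclic sequence of sides as $X$, and its vertices depend smoothly on $\varepsilon$. We may therefore differentiate \eqref{cauchy} under the integral sign at $\varepsilon=0$.

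For $|\alpha-\alpha_i|<\theta_i/2$, the derivative of $h_{X_\varepsilon}(u(\alpha))$ is $-(1-\cos(\alpha-\alpha_i))$. Side $i$ thus contributes $-(\theta_i-2\sin\frac{\theta_i}2)$.

Next consider the vertex between sides $i$ and $i+1$. Let $v$ be its velocity, and let $\nu,\nu'$ be the outer normals of the two sides there. Put $\delta_i=1-\cos\frac{\theta_i}2$. Since the vertex stays on both circles, $v\cdot\nu=-\delta_i$ and $v\cdot\nu'=-\delta_{i+1}$. The integral of $u(\alpha)$ over the normal cone is $(\nu+\nu')\tan\phi_i$. So this vertex contributes $-(\delta_i+\delta_{i+1})\tan\phi_i$.

Adding these terms and using \eqref{angles}, we obtain
\begin{align*}
-\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\per X_\varepsilon
&=\sum_i\Big[\theta_i-2\sin\frac{\theta_i}2+(\tan\phi_{i-1}+\tan\phi_i)\,\delta_i\Big]\\
&\le\sum_i\Big[\theta_i-2\sin\frac{\theta_i}2+2\cot\frac{\theta_i}2\Big(1-\cos\frac{\theta_i}2\Big)\Big]\\
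&=\sum_i\Big[\theta_i-2\tan\frac{\theta_i}4\Big]\ <\ \frac12\per X .
\end{align*}
Since the last inequality is strict, $\per X_\varepsilon\ge\sqrt{1-\varepsilon}\,\per X$ for small $\varepsilon>0$.
\end{proof}

\section{Examples}\label{S:examples}

We take $r=1$ throughout.

\begin{example}\label{E:numbers}{\bf (Size of the bounds)}
Together with Theorem~\ref{T:BD}, Theorem~\ref{T:defect} gives a bound which depends only on $L=\per P^1$. If $L=4\pi/3$, as for two centers at distance $1$, then $\per Q^1\ge0.98\,L$. If $L=\pi$, as for two centers at distance $\sqrt2$, then $\per Q^1\ge0.96\,L$. At the other end of the range, Theorem~\ref{T:small} gives $\per Q^1\ge0.99\,L$ whenever $L\le1/4$. None of these bounds depends on the number of disks.
\end{example}

\begin{example}\label{E:fold}{\bf (A fold with no gain)}
Let $0<|a-b|<2$. Let $P$ consist of $a$, $b$, and further points on both arcs of their spindle. Obtain $Q$ by folding the plane along the line through $a$ and $b$. Then $P^1=Q^1=\{a,b\}^1$, although the distances between points on opposite arcs strictly decrease. So equality in Question~\ref{Q:main} occurs for configurations which are not congruent, even when every circle meets the intersection.
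\end{example}

\begin{example}\label{E:interior}{\bf (Interior centers matter)}
Let $0<R<1$ and $X=(1-R)\B$, so that $K=X^1=R\B$. The $1$-Lipschitz map $f(p)=(R-|p|,0)$ collapses $\partial K$ to a point and sends $K$ onto a segment of length $R$. Thus $(f(\partial K))^1$ is a unit disk, while $\T_1(f,X)$ has perimeter $2\pi-4\arcsin(R/2)$. Theorem~\ref{T:boundary} therefore does not answer Question~\ref{Q:main} by itself. A positive answer requires showing that the interior centers never remove more perimeter than the boundary centers have gained. Theorem~\ref{T:main} shows that any excess is at most one tenth of the original perimeter.
\end{example}

\begin{thebibliography}{99}

\bibitem{A} R. Alexander, \emph{Lipschitzian mappings and total mean curvature of polyhedral surfaces I}, Trans. Amer. Math. Soc. {\bf 288} (1985), 661--678.

\bibitem{B} K. Bezdek, \emph{Notes on uniform contractions of congruent balls}, arXiv:2602.15352 (2026).

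\bibitem{BC} K. Bezdek and R. Connelly, \emph{Pushing disks apart---the Kneser--Poulsen conjecture in the plane}, J. Reine Angew. Math. {\bf 553} (2002), 221--236.

\bibitem{BCC} K. Bezdek, R. Connelly, and B. Csik\'os, \emph{On the perimeter of the intersection of congruent disks}, Beitr\"age Algebra Geom. {\bf 47} (2006), 53--62.

\bibitem{BLN} K. Bezdek, Z. L\'angi, and M. Nasz\'odi, \emph{Selected topics from the theory of intersections of balls}, arXiv:2411.10302.

\bibitem{BLNP} K. Bezdek, Z. L\'angi, M. Nasz\'odi, and P. Papez, \emph{Ball-polyhedra}, Discrete Comput. Geom. {\bf 38} (2007), 201--230.

\bibitem{BN} K. Bezdek and M. Nasz\'odi, \emph{The Kneser--Poulsen conjecture for special contractions}, Discrete Comput. Geom. {\bf 60} (2018), 967--980.

\bibitem{BD} A. Borisenko and K. Drach, \emph{Isoperimetric inequality for curves with curvature bounded below}, Math. Notes {\bf 95} (2014), 590--598.

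\bibitem{CH} B. Csik\'os and M. Horv\'ath, \emph{Two Kneser--Poulsen-type inequalities in planes of constant curvature}, arXiv:1711.03352.

\bibitem{G} I. Gorbovickis, \emph{The central set and its application to the Kneser--Poulsen conjecture}, Discrete Comput. Geom. {\bf 59} (2018), 784--801.

\bibitem{Ka} K. Kalmanson, \emph{Edgeconvex circuits and the traveling salesman problem}, Canad. J. Math. {\bf 27} (1975), 1000--1010.

\bibitem{K} M. Kirszbraun, \emph{\"Uber die zusammenziehende und Lipschitzsche Transformationen}, Fund. Math. {\bf 22} (1934), 77--108.

\bibitem{S} V. N. Sudakov, \emph{Gaussian random processes and measures of solid angles in Hilbert space}, Dokl. Akad. Nauk SSSR {\bf 197} (1971), 43--45.

\end{thebibliography}

\end{document}
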